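\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cF{\mathcal F}
\newcommand\Span{\operatorname{Span}}

\begin{document}

\title{Sums of determinants of superlinear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential lower bounds on the number of determinants needed
to express a polynomial that has small formulas, when the order of the
determinants exceeds the number of variables. An explicit multilinear
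polynomial in $N$ variables, a product of elementary symmetric
polynomials, requires $\exp\Omega(N/(r^2\log^2 2r))$ determinants of
order $rN$ with arbitrary affine entries. This is $2^{\Omega(N)}$ for
linear order, and is superpolynomial up to order $N^{3/2-\varepsilon}$.
In particular, for every $r$ we obtain an exponential separation between
bounded-read formulas and sums of read-$r$ determinants. For sums of
formulas the bound extends to size $N^{2-\varepsilon}$. The results hold
over every field, for Pfaffians and for limits, and in characteristic 0
also for all nonzero multiples of the polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

Valiant \cite{val} showed that every polynomial is the determinant of a
matrix of affine forms, whose order is linear in the size of a formula
for the polynomial. The least possible order is called the {\it
determinantal complexity}. For a long time all lower bounds on it were
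linear in the number of variables and the degree \cite{mr,kv1}. This
changed in 2026. Sheshadri \cite{she1} proved a quadratic bound for power
sums, see also Kumar and Volk \cite{kv2}. A cubic bound for the permanent
followed \cite{oai1,she2}, and superpolynomial bounds for the permanent
have now been announced \cite{claude,oai2}.

One may also fix the order $M$ and ask how many determinants of that
order must be {\it added} to obtain a given polynomial. A sum of $s$ of
them has determinantal complexity $sM^{O(1)}$, so for a hard polynomial
the results above give lower bounds on $s$. For a polynomial with small
formulas this reasoning can never give more than a polynomial bound. Yet
one expects that a moderate restriction on the summands should make their
number exponential, just as it happens when a product of sums is
multiplied out.

Such statements are known for several weaker kinds of summands. Mahajan
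and Tawari \cite{mt} studied the number of read-once formulas needed for
an elementary symmetric polynomial. Ramya and Rao \cite{rr} proved an
exponential bound for sums of read-once formulas, and Ghosal and Rao
\cite{gr} obtained one for a polynomial which itself has a bounded-read
formula. Chatterjee, Kush, Saraf and Shpilka \cite{ckss} treated sums of
read-once oblivious branching programs. These arguments depend on the
multilinear structure of the summands. For unrestricted branching
programs, Bhargav, Dwivedi and Saxena \cite{bds} proved a superpolynomial
bound when the summands have subpolynomial size. Determinants in which
each variable occurs at most $r$ times were studied by Aravind and
Joglekar \cite{aj} and by Hrube\v s and Joglekar \cite{hj}, who proved
lower bounds for a single determinant. Finally, counting partial
derivatives \cite{nw} gives nothing for a multilinear polynomial in $N$
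variables as soon as $M\ge N$.

This leaves the following problem: find a polynomial in $N$ variables,
with formulas of polynomial size, which needs superpolynomially many
summands when the summands are
\begin{itemize}
\item
read-$r$ formulas, for an arbitrary constant $r$;
\item
read-$r$ determinants;
\item
determinants of linear or superlinear order with arbitrary affine entries.
\end{itemize}
Each class contains the previous one. As far as we know, the problem was
open in the first case for $r\ge2$, and in the second case already for
$r=1$.

We solve it in all three cases. Let $E_{n,k}$ be the product of $k$
elementary symmetric polynomials of degree $n+1$ in disjoint sets of $2n$
variables, so that $N=2nk$. We show in \S\ref{sec:esym} that the least
number $s$ of determinants of order $rN$ which add up to $E_{n,k}$
satisfies
$$
\Big(\frac{n}{136\,r^2\ln^2n}\Big)^k\ \le\ s\ \le\
\Big\lceil\frac{2n+1}{r}\Big\rceil^k\qquad(n\ge8).
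$$
Thus $s=n^{(1+o(1))k}$ when $n\to\infty$ and $r=n^{o(1)}$. Suitable
choices of $n$ give $s=2^{\Omega(N)}$ for order $O(N)$ and
$s=\exp\Omega(N^{2\varepsilon}/\log^2N)$ for order $N^{3/2-\varepsilon}$,
see \S\ref{sec:sep}. For sums of formulas of size $rN$ we determine $s$
up to a factor $O(\log n)^k$ in the whole range $1\le r\le n$. We also
get a bound for sums of arbitrary powers of determinants. All of these
are special cases of a theorem on products of forms with small singular
loci, see \S\ref{sec:main}. For determinants we do not reach the orders
between $N^{3/2}$ and $N^2$.

The proof uses the shifted partial derivatives of Kayal \cite{kayal}.
Gupta, Kamath, Kayal and Saptharishi \cite{gkks} bounded their dimension
for the determinant from below. Efremenko, Landsberg, Schenck and Weyman
\cite{elsw} treated these dimensions as Hilbert functions, and showed that
they cannot give a superquadratic bound for the permanent. What we need
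is a bound for the determinant from above. It comes from the Laplace
expansion, which allows one to remove a variable from the shift for every
row or column deleted from a minor. When the degree of the shift is large
compared with the number of variables, this saving outweighs the number
of minors.

In Section~\ref{sec:prelim} we define the classes of summands and a
normalized generating function of the shifted partial derivatives. In
Section~\ref{sec:upper} we bound it for Pfaffians, their powers, and
formulas. Section~\ref{sec:products} contains the theorem on products. In
Section~\ref{sec:appl} we apply it to $E_{n,k}$ and derive the separations.

\smallskip
The ground field $\Bbbk$ is algebraically closed, of any characteristic
unless stated otherwise. Lower bounds over $\Bbbk$ imply the same bounds
over its subfields. The letter $e$ denotes the base of natural
logarithms.

\section{Sums and shifted partial derivatives}\label{sec:prelim}

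\subsection{The summands}\label{sec:classes}
Let $R=\Bbbk[x_1,\dots,x_N]$, and let $R_{\le\ell}$ be the space of
polynomials of degree at most $\ell$. A {\it formula} is a binary tree
whose inner nodes are labelled by $+$ or $\times$, and whose leaves are
labelled by elements of $R_{\le1}$. Its {\it size} is the number of
nonconstant leaves. We consider the following subsets of $R$:

\smallskip
\begin{tabular}{rl}
$\cD_M$:& determinants of $M\times M$ matrices with entries in $R_{\le1}$;\\
$\cP_M$:& Pfaffians of alternating $2M\times2M$ matrices with entries in $R_{\le1}$;\\
$\cQ_M$:& polynomials $\varphi(P)$, where $P\in\cP_M$ and $\varphi\in\Bbbk[T]$ has any degree;\\
$\cF_M$:& polynomials computed by formulas of size at most $M$.
\end{tabular}

\smallskip\noindent
They increase with $M$ and are closed under multiplication by scalars.
The Pfaffian of
$\left(\begin{smallmatrix}0&A\\-A^t&0\end{smallmatrix}\right)$ is
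$\pm\det A$, so $\cD_M\subset\cP_M\subset\cQ_M$.

For a class $\cC$ and $F\in R$, let $\rho(F,\cC)$ be the least $s$ such
that, for some $\Delta$, the polynomial $F$ lies in the Zariski closure of
$$
\{F_1+\dots+F_s\mid F_i\in\cC\}\cap R_{\le\Delta}.
$$
Every expression of $F$ as a sum of elements of $\cC$ has at least
$\rho(F,\cC)$ terms.

\subsection{Bounded-read determinants}\label{sec:read}
A {\it read-$r$ determinant} is a polynomial $\det(A_0+\sum_ix_iA_i)$,
where the $A_i$ are constant square matrices of any order, and
$\operatorname{rk}A_i\le r$ for $i\ge1$. This includes the determinants of
\cite{aj,hj}, in which every variable occurs in at most $r$ entries.

A {\it branching program} is an acyclic directed graph with edges
labelled by elements of $R_{\le1}$. It computes the sum, over all paths
from a given source to a given sink, of the products of the labels. A
formula or a branching program is {\it read-$r$} if its labels are
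constants or variables, and every variable is used at most $r$ times. The
following lemma is standard.

\begin{lemma}\label{lem:read}\sl
Read-$r$ formulas and read-$r$ branching programs compute read-$r$
determinants. Every read-$r$ determinant belongs to $\cD_{rN}$.
\end{lemma}

\begin{proof}
Series and parallel composition turn a formula into a branching program
with the same labels. A program with adjacency matrix $L$ computes an
entry of $(I-L)^{-1}$. Since $\det(I-L)=1$, this entry is a minor of $I-L$
up to sign. This proves the first statement.

Let $A(x)=A_0+\sum x_iA_i$ with $\operatorname{rk}A_i\le r$ for $i\ge1$.
We may assume that $\det A(a)\ne0$ at some point $a$. Write
$A(x)=A(a)+UZW$, where $U$ and $W$ are constant matrices and $Z$ is the
diagonal matrix of order $rN$ in which every $x_i-a_i$ occurs $r$ times.
Then
$$
\det A(x)=\det A(a)\,\det\big(I_{rN}+WA(a)^{-1}UZ\big).\qedhere
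$$
\end{proof}

The proof also shows that $\cD_M$ contains every polynomial computed by a
branching program with at most $M+1$ vertices.

\subsection{The measure}\label{sec:measure}
Fix an integer $k\ge1$ and a real number $u>0$, and put $z=e^{-u}$. Note
that $1-z\le u$. The {\it shifted partial derivatives} \cite{kayal} of
$F\in R$ form the spaces
$$
V_\ell(F)=\Span_\Bbbk\{\,q\,\partial_{i_1}\cdots\partial_{i_k}F\mid
q\in R_{\le\ell},\ 1\le i_1,\dots,i_k\le N\,\}.
$$
Instead of choosing one value of $\ell$, we use the average
$$
\mu(F)=(1-z)^{N+1}\sum_{\ell\ge0}\dim V_\ell(F)\,z^\ell .
$$
The series converges, because
$\sum_\ell\dim R_{\le\ell}\,z^\ell=(1-z)^{-N-1}$.

\begin{lemma}\label{lem:mu}\sl
\begin{enumerate}
\item
$\mu(F+G)\le\mu(F)+\mu(G)$.
\item
$\mu(F)$ does not change when new variables are adjoined to $R$.
\item
The sets $\{F\in R_{\le\Delta}\mid\mu(F)\le B\}$ are Zariski closed.
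\item
If $G\in\Bbbk[y_1,\dots,y_p]$ and $a_1,\dots,a_p\in R_{\le1}$, then
$\mu(G(a_1,\dots,a_p))\le\mu(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from $V_\ell(F+G)\subset V_\ell(F)+V_\ell(G)$.

Adjoining a variable $y$ replaces $V_\ell(F)$ by
$\bigoplus_{j=0}^\ell y^jV_{\ell-j}(F)$. This divides the series by $1-z$
and increases $N$ by one, which proves (b).

The space $V_\ell(F)$ is the image of a linear map whose matrix depends
linearly on $F$, so its dimension is lower semicontinuous. If
$\mu(F_0)>B$, then the terms with $\ell\le L$ already add up to more than
$B$ for some $L$. Hence $\mu>B$ on the open neighborhood of $F_0$ where
$\dim V_\ell(F)\ge\dim V_\ell(F_0)$ for all $\ell\le L$. This proves (c).

To prove (d) we work in $\Bbbk[x,y]$, which is allowed by (b). For
$t\in\Bbbk\smallsetminus\{0\}$ the substitution $x\mapsto x$,
$y\mapsto a(x)+ty$ is an affine automorphism. It preserves the degree and
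the space of derivations with constant coefficients, so
$\mu(G(a+ty))=\mu(G)$. By (c) we can pass to $t=0$.
\end{proof}

It follows from (a) and (c) that
\begin{equation}\label{eq:ratio}
\rho(F,\cC)\ge\mu(F)/B\qquad\text{whenever}\quad\mu\le B\ \text{ on }\cC.
\end{equation}

\section{Determinants, Pfaffians and formulas}\label{sec:upper}

\subsection{The generic Pfaffian}\label{sec:pf}
Let $X=(x_{ij})$ be the generic alternating matrix of order $2M$, and let
$P$ be its Pfaffian. In \S\ref{sec:pf}--\ref{sec:pow} the ring $R$ is the
polynomial ring in the $N=M(2M-1)$ variables $x_{ij}$, $i<j$.

Divide the indices into $M$ {\it pairs} $\{1,2\},\{3,4\},\dots$, and
denote by $i'$ the partner of $i$. We call the variables
$x_{12},x_{34},\dots$ {\it special}; there is one for each pair. For a set
of indices $S$, let $v(S)$ be the number of pairs that meet $S$. A monomial
is {\it $S$-free} if it does not contain the special variable of any of
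these pairs. If $c_\ell(S)$ is the number of $S$-free monomials of degree
at most $\ell$, then
\begin{equation}\label{eq:free}
(1-z)^{N+1}\sum_{\ell\ge0}c_\ell(S)\,z^\ell=(1-z)^{v(S)}\le u^{v(S)}.
\end{equation}

\begin{proposition}\label{prop:pf}\sl
If $uM\ge2k$, then every $F\in\cP_M$ satisfies
$$
\mu(F)\le\Big(\frac{3e\,uM}{2k}\Big)^{2k}.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mu}(d) it is enough to consider $F=P$. For a set $S$ of
even cardinality, let $P_S$ be the Pfaffian of $X$ with the rows and
columns from $S$ deleted. Every derivative of $P$ of order $k$ is either 0
or $\pm P_S$ with $|S|=2k$.

Let $i\in S$. Consider the alternating matrix whose rows and columns are
those of $X$ with the indices $i'$, $i$ and all $l\notin S$. If $i'\in S$,
then its Pfaffian is $\pm P_{S\smallsetminus\{i,i'\}}$. If $i'\notin S$,
then it has two equal rows and its Pfaffian is 0. Expansion along the row
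$i'$ gives
\begin{equation}\label{eq:laplace}
x_{i'i}\,P_S=\sum_{l\notin S,\ l\ne i'}\pm\,x_{i'l}\,
P_{(S\smallsetminus\{i\})\cup\{l\}}\ \pm\ P_{S\smallsetminus\{i,i'\}},
\end{equation}
where the last term is present only if $i'\in S$. None of the variables
$x_{i'l}$ on the right is special.

Now take a product $qP_S$, where $q$ is a monomial, $\deg q\le\ell$ and
$|S|\le2k$. If $q$ is not $S$-free, then it is divisible by $x_{i'i}$ for
some $i\in S$. By \eqref{eq:laplace}, $qP_S$ is a linear combination of
products $\tilde qP_{\tilde S}$ with $\deg\tilde q\le\ell$ and
$|\tilde S|\le2k$, in which $\tilde q$ has smaller degree than $q$ in the
special variables. By induction on this degree,
$$
V_\ell(P)\subset\Span_\Bbbk\{\,qP_S\mid
|S|\le2k,\ \deg q\le\ell,\ q\text{ is $S$-free}\,\}.
$$
Therefore, by \eqref{eq:free}, for every real $0<t\le1$ we have
$$
\mu(P)\le\sum_{|S|\le2k}u^{v(S)}
\le t^{-2k}\sum_{S}t^{|S|}u^{v(S)}
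=t^{-2k}(1+2ut+ut^2)^M\le t^{-2k}e^{3utM}.
$$
It remains to take $t=2k/(3uM)$.
\end{proof}

\begin{remark}
The lower bound of \cite{gkks} for the generic determinant gives
$\mu(\det_M)\ge\binom{M+k}{2k}(1-z)^{2k}$. So for $u\le1$ the proposition
is sharp up to a factor $2^{O(k)}$. Gr\"obner bases of the ideals of minors
and Pfaffians are known \cite{ht}, but we need only the reduction
\eqref{eq:laplace}.
\end{remark}

\subsection{Powers}\label{sec:pow}
For powers of a Pfaffian the same argument works with the entries of the
inverse matrix in place of the $P_S$.

\begin{proposition}\label{prop:pow}\sl
If $uM\ge2k$, then every $F\in\cQ_M$ satisfies
$$
\mu(F)\le\Big(\frac{3e^3u^2M^2}{k}\Big)^{k}.
$$
\end{proposition}

\begin{proof}
Again we may assume that $F=\varphi(P)$ with $P$ generic. Let
$X^{-1}=(y_{ab})$; this is an alternating matrix over the field of
fractions of $R$. Put $\varphi_m=\big((T\,d/dT)^m\varphi\big)(P)$. For
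$i<j$ we have $\partial P/\partial x_{ij}=Py_{ji}$, and
$$
\frac{\partial\varphi_m}{\partial x_{ij}}=\varphi_{m+1}\,y_{ji},\qquad
\frac{\partial y_{ab}}{\partial x_{ij}}=y_{aj}y_{ib}-y_{ai}y_{jb}.
$$
So a derivative of $F$ of order $k$ is a linear combination of products
$\varphi_m\gamma$, where $1\le m\le k$ and $\gamma$ is a monomial of degree
$k$ in the symbols $y_{ab}$, $a<b$. Let $S(\gamma)$ be the set of indices
that occur in $\gamma$. The identity $XX^{-1}=I$ gives
$$
x_{i'i}\,y_{ib}=I_{i'b}-\sum_{l\ne i,i'}x_{i'l}\,y_{lb}.
$$
We use this in place of \eqref{eq:laplace}. The same induction shows that
$V_\ell(F)$ lies in the span of the products $q\varphi_m\gamma$, where
$1\le m\le k$, $\deg\gamma\le k$, $\deg q\le\ell$ and $q$ is
$S(\gamma)$-free. Hence
$$
\mu(F)\le k\sum_{\deg\gamma\le k}u^{v(S(\gamma))}.
$$
The set $S(\gamma)$ meets at most $2k$ pairs. Once these pairs are fixed,
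at most $\binom{4k}2=8k^2-2k$ symbols can occur in $\gamma$, which leaves
at most $\binom{8k^2}{k}\le(8ek)^k$ choices for $\gamma$. Taking
$t=2k/(uM)\le1$ we get
$$
\mu(F)\le k\,(8ek)^k\sum_{v\le2k}\binom Mv u^v
\le k\,(8ek)^k\,t^{-2k}e^{utM}
=k\Big(\frac{2e^3u^2M^2}{k}\Big)^k .
$$
Finally, $k\le(3/2)^k$.
\end{proof}

\subsection{Formulas}\label{sec:form}
For formulas the exponent $2k$ in Proposition~\ref{prop:pf} can be replaced
by $k$. The reason is that a formula is a function of few polynomials of
small degree. Such functions are known to have few shifted partial
derivatives, see \cite{gkks,ks}. For products of affine forms this
argument was used by Kayal, Saha and Tavenas \cite{kst}.

\begin{lemma}\label{lem:tree}\sl
Let $D$ be a real number, $1\le D\le M$. Every $F\in\cF_M$ has the form
$\Phi(Q_1,\dots,Q_p)$, where $\Phi$ is a polynomial, $p\le7M/D$ and
$\deg Q_i\le2D$.
\end{lemma}

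\begin{proof}
The {\it weight} of a node is the size of the subformula rooted at it. The
degree of the polynomial computed at a node is at most its weight. Call a
node {\it heavy} if its weight exceeds $D$, and {\it light} otherwise. All
leaves are light. If the root is light, then we take $p=1$.

Otherwise the heavy nodes form a subtree containing the root. Let $b$ be
the number of heavy nodes with two light children. Their subformulas are
disjoint, so $b\le M/D$, and each of them computes a polynomial of degree
at most $2D$. There are $b-1$ nodes with two heavy children. The nodes with
exactly one heavy child therefore form at most $2b-1$ maximal paths.

Go up each of these paths and cut it into segments, closing a segment as
soon as the total weight of its light children exceeds $D$. This total is
at most $2D$. It exceeds $D$ for all segments except possibly the last one
of each path. Since the subformulas rooted at these light children are
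disjoint, there are at most $M/D+2b\le3M/D$ segments. A segment transforms
the polynomial $Y$ which enters it from below into $AY+B$, where $A$ and
$B$ have degree at most $2D$. Thus $F$ is a polynomial in at most
$b+6M/D$ polynomials of degree at most $2D$.
\end{proof}

\begin{proposition}\label{prop:form}\sl
If $u\le1$ and $uM\ge k$, then every $F\in\cF_M$ satisfies
$$
\mu(F)\le\Big(\frac{8e^3uM}{k}\Big)^{k}.
$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:tree} with $D=1/u$, so that $p+k\le8uM$. By the chain
rule, a derivative of $F$ of order $k$ is a combination of the
$\binom{p+k}k$ polynomials $(\partial^\beta\Phi)(Q_1,\dots,Q_p)$,
$|\beta|\le k$, with coefficients in $R_{\le w}$, where
$w=\lfloor2k/u\rfloor$. Hence
$\dim V_\ell(F)\le\binom{p+k}k\dim R_{\le\ell+w}$, and
$$
\mu(F)\le\binom{p+k}k z^{-w}\le\Big(\frac{8e\,uM}{k}\Big)^ke^{2k}.\qedhere
$$
\end{proof}

\section{Products of forms with small singular loci}\label{sec:products}

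\subsection{The theorem on products}\label{sec:main}
By the {\it singular locus} of a form we mean the set of common zeros of
its first partial derivatives in the affine space.

\begin{theorem}\label{thm:main}\sl
Let $\delta\ge1$ and $K\ge8$ be integers. Let $g_1,\dots,g_k$ be forms of
degree $\delta+1$ in disjoint sets of variables, each with singular locus
of codimension at least $K$. Let $F=h\,g_1\cdots g_k$, where $h$ is any
nonzero polynomial if $\operatorname{char}\Bbbk=0$, and $h=1$ otherwise.
For $M\ge k\delta$ put $\lambda=k\delta/(M\ln K)$. Then
\begin{enumerate}
\item
$\rho(F,\cD_M)\ge\rho(F,\cP_M)\ge(K\lambda^2/34)^k$;
\item
$\rho(F,\cQ_M)\ge\big(K\lambda^2/(121\,k)\big)^k$;
\item
$\rho(F,\cF_M)\ge(K\lambda/322)^k$, provided that $\delta\ge\ln K$.
\end{enumerate}
\end{theorem}

To prove it we need a lower bound for $\mu(F)$. We choose $u$ so that
$z^\delta=1/K$. With this choice the Koszul relations among $K$ forms of
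degree $\delta$ cost only a constant factor.

\subsection{The measure of a product}\label{sec:lower}
Lower bounds for all multiples of a polynomial were studied for other
models by Forbes, Shpilka, Tzameret and Wigderson \cite{fstw}. Here we get
rid of the factor $h$ by passing to an associated graded ring.

\begin{proposition}\label{prop:lower}\sl
Let $F$ be as in Theorem~\ref{thm:main}, and let $u=(\ln K)/\delta$. Then
$\mu(F)\ge(K/2)^k$.
\end{proposition}

\begin{proof}
Write $R=R_0\otimes R_1\otimes\dots\otimes R_k$. Here $R_j$, $j\ge1$, is the
polynomial ring in the $N_j$ variables of $g_j$, and $R_0$ is the
polynomial ring in the remaining variables. Each $g_j$ is irreducible,
since a product of two nonconstant forms is singular where both factors
vanish, that is, in codimension at most 2. Let $J=(g_1,\dots,g_k)$. As
$\Bbbk$ is algebraically closed, the ring
$$
A=R/J=R_0\otimes R_1/(g_1)\otimes\dots\otimes R_k/(g_k)
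$$
is a domain. The $g_j$ form a regular sequence, so
$\bigoplus_mJ^m/J^{m+1}$ is the polynomial ring $A[w_1,\dots,w_k]$, where
$w_j$ is the class of $g_j$ \cite[Theorem 16.2]{mat}. We denote reduction
modulo $J$ by a bar.

Let $m$ be the largest integer such that $h\in J^m$, and let $h^*\ne0$ be
the class of $h$ in $J^m/J^{m+1}$. Then $F\in J^{m+k}$ has the class
$h^*w_1\cdots w_k$. Let $\xi_j$ be a derivation with constant coefficients
in the variables of $g_j$. By the Leibniz rule $\xi_jJ^p\subset J^{p-1}$
for all $p\ge1$, and the induced map of the graded ring is
$\overline{\xi_jg_j}\;\partial/\partial w_j$. Therefore
$\xi_1\cdots\xi_kF$ lies in $J^m$, and its class in $J^m/J^{m+1}$ is
\begin{equation}\label{eq:class}
\overline{\xi_1g_1}\cdots\overline{\xi_kg_k}\;\Psi,\qquad
\Psi=\frac{\partial^k(h^*w_1\cdots w_k)}{\partial w_1\cdots\partial w_k}.
\end{equation}
We have $\Psi\ne0$. Indeed, $\Psi$ is obtained from $h^*$ by multiplying
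the coefficient of each monomial $w^\alpha$ by $\prod_j(\alpha_j+1)$, and
either the characteristic is 0 or $h^*=1$.

The first derivatives of $g_j$ are forms of degree $\delta$ which generate
an ideal of height at least $K$. Hence $K$ general linear combinations of
them form a regular sequence. Let $I_j\subset R_j$ be the ideal generated
by these combinations, and let $\bar I_j$ be its image in $R_j/(g_j)$. The
ideal
$$
\bar I=R_0\otimes\bar I_1\otimes\dots\otimes\bar I_k\subset A
$$
is generated by products $\overline{\xi_1g_1}\cdots\overline{\xi_kg_k}$, all
of degree $k\delta$. By \eqref{eq:class}, the image of $V_\ell(F)\cap J^m$
in $J^m/J^{m+1}$ contains $\bar I_{\le k\delta+\ell}\,\Psi$. Multiplication
by $\Psi$ is injective, because $A[w_1,\dots,w_k]$ is a domain. Thus
$\dim V_\ell(F)\ge\dim\bar I_{\le k\delta+\ell}$. In terms of the Hilbert
series $H$ this gives
\begin{equation}\label{eq:prod}
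\mu(F)\ge z^{-k\delta}(1-z)^NH_{\bar I}(z)
=\prod_{j=1}^k z^{-\delta}(1-z)^{N_j}H_{\bar I_j}(z).
\end{equation}

The kernel of $I_j\to\bar I_j$ lies in $(g_j)$, so
$H_{\bar I_j}\ge H_{I_j}-H_{(g_j)}$ coefficientwise. Since $I_j$ is a
complete intersection,
$$
(1-z)^{N_j}H_{\bar I_j}(z)\ge1-(1-z^\delta)^K-z^{\delta+1}.
$$
Now $z^\delta=1/K$, so every factor in \eqref{eq:prod} is at least
$K(1-e^{-1})-1$. This is at least $K/2$ for $K\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u=(\ln K)/\delta$. Then $uM=k/\lambda\ge k\ln8>2k$, and in case (c)
also $u\le1$. By Propositions~\ref{prop:pf}, \ref{prop:pow} and
\ref{prop:form}, the measure $\mu$ is bounded on $\cP_M$, $\cQ_M$ and
$\cF_M$ respectively by
$$
\Big(\frac{9e^2}{4\lambda^2}\Big)^k,\qquad
\Big(\frac{3e^3k}{\lambda^2}\Big)^k,\qquad
\Big(\frac{8e^3}{\lambda}\Big)^k.
$$
Apply \eqref{eq:ratio} and Proposition~\ref{prop:lower}, and use
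$9e^2/2<34$, \ $6e^3<121$ and $16e^3<322$.
\end{proof}

\begin{remark}
For $k=1$ and a single summand, (a) gives $M\ge\delta\sqrt K/(6\ln K)$.
This is superlinear when $\delta=K=N$, but it is weaker than the bound
$\Omega(\delta N)$ for smooth forms obtained from polar degrees in
\cite{she1,oai1,she2}. The advantage of $\mu$ is that it is subadditive,
while its lower bound is multiplicative in the factors $g_j$.
\end{remark}

\section{Polynomials with small formulas}\label{sec:appl}

\subsection{Products of elementary symmetric polynomials}\label{sec:esym}
Let $\sigma_d$ be the elementary symmetric polynomial of degree $d$ in
$x_1,\dots,x_{2n}$. Its singular locus is known to be small, see
\cite{cksv} and the references there. The following estimate is enough for
us, and it holds in every characteristic.

\begin{lemma}\label{lem:esym}\sl
The singular locus of $\sigma_{n+1}$ has codimension at least $n$.
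\end{lemma}

\begin{proof}
We have $\partial\sigma_{n+1}/\partial x_i=\sum_{j=0}^n(-x_i)^j\sigma_{n-j}$.
So in the coordinate ring of the singular locus every $x_i$ is integral
over the subalgebra generated by $\sigma_1,\dots,\sigma_n$. Hence the locus
has dimension at most $n$.
\end{proof}

Let $E_{n,k}$ be the product of $k$ copies of $\sigma_{n+1}$ in disjoint
sets of $2n$ variables. It is a multilinear polynomial in $2nk$ variables.

\begin{theorem}\label{thm:esym}\sl
Let $n\ge8$ and $k,r\ge1$ be integers, and let $M=2nkr$. The polynomial
$E=E_{n,k}$ has a read-$(2n+1)$ formula, and
\begin{gather*}
\Big(\frac{n}{136\,r^2\ln^2n}\Big)^k\le\rho(E,\cP_M)\le\rho(E,\cD_M)\le
\Big\lceil\frac{2n+1}r\Big\rceil^k,\\
\Big(\frac{n}{644\,r\ln n}\Big)^k\le\rho(E,\cF_M)\le
\Big\lceil\frac{2n+1}r\Big\rceil^k,\\
\Big(\frac{n}{484\,k\,r^2\ln^2n}\Big)^k\le\rho(E,\cQ_M).
\end{gather*}
In characteristic 0 the lower bounds hold for every nonzero multiple of $E$.
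\end{theorem}

\begin{proof}
By Lemma~\ref{lem:esym} we can apply Theorem~\ref{thm:main} with
$\delta=K=n$ and $\lambda=1/(2r\ln n)$. This gives the lower bounds.

For the upper bounds we use Ben-Or's interpolation formula, see \cite{sw}.
The polynomial $\sigma_{n+1}$ is the coefficient of $\theta^{n+1}$ in
$\prod_i(1+\theta x_i)$. So for distinct
$\theta_0,\dots,\theta_{2n}\in\Bbbk$ there are $c_a\in\Bbbk$ such that
$$
\sigma_{n+1}=\sum_{a=0}^{2n}c_a\prod_{i=1}^{2n}(1+\theta_ax_i).
$$
This gives a read-$(2n+1)$ formula for $E$. In each of the $k$ factors,
divide the terms into $\lceil(2n+1)/r\rceil$ groups of at most $r$ terms,
and multiply out. We obtain $E$ as a sum of $\lceil(2n+1)/r\rceil^k$
read-$r$ formulas. They belong to $\cF_M$, and by Lemma~\ref{lem:read} also
to $\cD_M$.
\end{proof}

\begin{remark}
The generating polynomial of a determinantal point process on $N$ points
with kernel $L$ is $\det(I+L\operatorname{diag}(x_i-1))\in\cD_N$. Up to a
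scalar, $E_{n,k}$ is the generating polynomial of the random set obtained
by choosing $n+1$ points uniformly and independently in each of $k$ blocks
of $2n$ points. So a mixture of determinantal processes with this
distribution has at least $(n/(136\ln^2n))^k$ components, even if negative
weights are allowed.
\end{remark}

\subsection{The separations}\label{sec:sep}
It remains to choose $n$ and $k$. By Lemma~\ref{lem:read}, part (a) of the
next theorem solves the problem of the introduction in all three cases.

\begin{theorem}\label{thm:sep}\sl
There is an absolute constant $c>0$ such that for all integers $N\ge2$ and
$r\ge1$ the following holds.
\begin{enumerate}
\item
Some polynomial $E=E_{n,k}$ in at most $N$ variables has a
read-$O(r^2\ln^22r)$ formula and satisfies
$$
\log_2\rho(E,\cP_{rN})\ge\big\lfloor cN/(r^2\ln^22r)\big\rfloor .
$$
The same bound holds for sums of determinants of order $rN$, of read-$r$
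determinants, of read-$r$ branching programs and of read-$r$ formulas.
\item
Some polynomial $E=E_{n,k}$ in at most $N$ variables has a
read-$O(r\ln2r)$ formula and satisfies
$$
\log_2\rho(E,\cF_{rN})\ge\big\lfloor cN/(r\ln2r)\big\rfloor .
$$
\item
Some polynomial $E=E_{n,k}$ in at most $N$ variables satisfies
$$
\log_2\rho(E,\cQ_{rN})\ge\big\lfloor\sqrt N/(125\,r\ln N)\big\rfloor .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), let $n$ be the least integer such that $n\ge8$ and
$n\ge1088\,r^2\ln^2n$. Then $n=O(r^2\ln^22r)$. In case (b), let $n$ be the
least integer such that $n\ge8$ and $n\ge2576\,r\ln n$. Then $n=O(r\ln2r)$.
In both cases put $k=\lfloor N/2n\rfloor$. For a suitable $c$ the
right-hand side of the required inequality is at most $k$.

In case (c), let $k$ be the right-hand side. If $k\ge1$, put
$n=\lfloor N/2k\rfloor$. Then $n\ge N/4k\ge3872\,k\,r^2\ln^2N$; in
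particular $n\ge8$.

If $k=0$, then the statements hold trivially for $E_{1,1}$. Otherwise
$N/2\le2nk\le N$, so $rN\le2nk\cdot2r$. Apply Theorem~\ref{thm:esym} with
$2r$ in place of $r$; by Theorem~\ref{thm:main} its lower bounds are not
affected by the unused variables. In each case the lower bound is at least
$2^k$.
\end{proof}

For a constant $r$, part (a) gives $2^{\Omega(N)}$ summands for a
polynomial with a bounded-read formula. For $0<\varepsilon<1/2$ it gives
$\exp\Omega(N^{2\varepsilon}/\log^2N)$ determinants of order
$N^{3/2-\varepsilon}$, or branching programs with that many vertices. For
$0<\varepsilon<1$, part (b) gives $\exp\Omega(N^{\varepsilon}/\log N)$
formulas of size $N^{2-\varepsilon}$. The exponent 2 cannot be increased for
these polynomials, since each of them has a formula of size $O(N^2)$.

For determinants, the lower bound of Theorem~\ref{thm:esym} becomes trivial
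before $r$ reaches $\sqrt n$, while the upper bound is exponential in $k$
up to $r=2n$. By the remark in \S\ref{sec:pf}, this gap cannot be closed by
improving Proposition~\ref{prop:pf}.

\begin{question}
Fix $\varepsilon>0$, and let $n$ be large and $r\le n^{1-\varepsilon}$. Is
$\rho(E_{n,k},\cD_{2nkr})$ exponential in $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{aj}
N.~R. Aravind and P.~S. Joglekar.
On the expressive power of read-once determinants.
arXiv:1508.06511.

\bibitem{bds}
C.~S. Bhargav, P.~Dwivedi, and N.~Saxena.
Lower bounds for the sum of small-size algebraic branching programs.
In {\it Proc. TAMC}, 2024.

\bibitem{cksv}
P.~Chatterjee, M.~Kumar, A.~She, and B.~L. Volk.
A quadratic lower bound for algebraic branching programs and formulas.
arXiv:1911.11793.

\bibitem{ckss}
P.~Chatterjee, D.~Kush, S.~Saraf, and A.~Shpilka.
Lower bounds for set-multilinear branching programs.
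In {\it Proc. CCC}, 2024.

\bibitem{claude}
Claude (Anthropic).
$\mathrm{VP}\ne\mathrm{VNP}$ over every field.
Preprint, November 2026.

\bibitem{elsw}
K.~Efremenko, J.~M. Landsberg, H.~Schenck, and J.~Weyman.
The method of shifted partial derivatives cannot separate the permanent
from the determinant.
arXiv:1609.02103.

\bibitem{fstw}
M.~A. Forbes, A.~Shpilka, I.~Tzameret, and A.~Wigderson.
Proof complexity lower bounds from algebraic circuit complexity.
arXiv:1606.05050.

\bibitem{gr}
P.~Ghosal and B.~V. Raghavendra Rao.
Limitations of sums of bounded read formulas.
arXiv:2010.01385.

\bibitem{gkks}
A.~Gupta, P.~Kamath, N.~Kayal, and R.~Saptharishi.
Approaching the chasm at depth four.
{\it J. ACM}, 61(6), Article 33, 2014.

\bibitem{ht}
J.~Herzog and N.~V. Trung.
Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals.
{\it Adv. Math.}, 96:1--37, 1992.

\bibitem{hj}
P.~Hrube\v s and P.~S. Joglekar.
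On read-$k$ projections of the determinant.
In {\it Proc. STACS}, 2025.

\bibitem{kayal}
N.~Kayal.
An exponential lower bound for the sum of powers of bounded degree
polynomials.
ECCC Report TR12-081, 2012.

\bibitem{kst}
N.~Kayal, C.~Saha, and S.~Tavenas.
An almost cubic lower bound for depth three arithmetic circuits.
In {\it Proc. ICALP}, 2016.

\bibitem{ks}
M.~Kumar and S.~Saraf.
Arithmetic circuits with locally low algebraic rank.
arXiv:1806.06097.

\bibitem{kv1}
M.~Kumar and B.~L. Volk.
A lower bound on determinantal complexity.
arXiv:2009.02452.

\bibitem{kv2}
M.~Kumar and B.~L. Volk.
A quadratic lower bound on determinantal complexity.
arXiv:2609.34462.

\bibitem{mt}
M.~Mahajan and A.~Tawari.
Sums of read-once formulas: how many summands are necessary?
{\it Theoret. Comput. Sci.}, 708:34--45, 2018.

\bibitem{mat}
H.~Matsumura.
{\it Commutative Ring Theory}.
Cambridge University Press, 1986.

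\bibitem{mr}
T.~Mignon and N.~Ressayre.
A quadratic bound for the determinant and permanent problem.
{\it Int. Math. Res. Not.}, 2004(79):4241--4253, 2004.

\bibitem{nw}
N.~Nisan and A.~Wigderson.
Lower bounds on arithmetic circuits via partial derivatives.
{\it Comput. Complexity}, 6:217--234, 1996.

\bibitem{oai1}
OpenAI.
A cubic lower bound for border determinantal complexity of the permanent.
Preprint, September 2026.

\bibitem{oai2}
OpenAI.
Circuit lower bounds for Hamiltonian cycle and the permanent.
Preprint, November 2026.

\bibitem{rr}
C.~Ramya and B.~V. Raghavendra Rao.
Lower bounds for sum and sum of products of read-once formulas.
{\it ACM Trans. Comput. Theory}, 11(2), Article 10, 2019.

\bibitem{she1}
K.~Sheshadri.
A fully Lean-verified quadratic lower bound on the border determinantal
complexity of $x_1^n+\cdots+x_n^n$ over $\mathbb C$, including the
symmetric and exact models.
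arXiv:2606.13628.

\bibitem{she2}
K.~Sheshadri.
Cubic lower bounds for the permanent in odd characteristic, for Pfaffian
representations, and for polynomial entries.
arXiv:2610.40484.

\bibitem{sw}
A.~Shpilka and A.~Wigderson.
Depth-3 arithmetic circuits over fields of characteristic zero.
{\it Comput. Complexity}, 10:1--27, 2001.

\bibitem{val}
L.~G. Valiant.
Completeness classes in algebra.
In {\it Proc. STOC}, pages 249--261, 1979.

\end{thebibliography}

\end{document}
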